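\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ind}{\mathbf{1}}

\title{\textsc{Allocation with Diverse Preference Intensities:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ranked goods are often rationed without prices among people who privately know how much quality matters to them. For two types of agents, Ortoleva, Safonov, and Yariv (2021) show that the optimal mechanism is unique, serves the more risk-averse type with one block of intermediate goods, and may leave some agents of the other type unserved. I give a short, elementary proof. It writes down a one-parameter family of allocations and shows that every incentive-compatible allocation outside the family is Pareto dominated by an incentive-compatible member. An exact condition for disposal follows.
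\end{abstract}

\noindent \textbf{Keywords:} Mechanism Design, Allocation without Transfers, Bathtub Principle.

\medskip
\noindent \textbf{JEL:} C78, D47, D82.

\section{Introduction}

A housing authority, a clinic, or a school district typically faces applicants who agree on which slots are best. What separates them is how much they lose from a worse slot, and this is seldom observable. When prices are ruled out, applicants can still be sorted by the lotteries they are willing to accept. Which lotteries should be offered? Should a slot ever stay empty while someone goes without?

\citet{OSY2021}, henceforth OSY, answer these questions for two types of agents: prudent $P$-agents and less risk-averse $I$-agents. Their main result, Proposition 3 of their paper, states that the optimal mechanism is unique and has an ``IPI'' structure. The best goods go to $I$-agents, the next block goes to $P$-agents, and the remaining $I$-agents receive the goods that follow, or nothing.

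OSY reach this conclusion by elimination. They obtain an optimum from weak$^*$ compactness. They then use a sequence of perturbations to exclude inverted spreads, overlapping supports, two binding incentive constraints, gaps in the $P$-agents' allocation, and all but one form of disposal. Several of these steps split into cases according to which constraint binds.

This paper proves the same result, under the same assumptions, by a direct comparison. The idea is to split the $I$-agents' payoff in two: it is their valuation of \emph{all} the goods handed out, minus their valuation of the goods handed to $P$-agents. Fix the $P$-agents' payoff. Their incentive constraint then becomes a budget on the total handed out, and the first term is largest when this budget is spent on the best goods. The second term is smallest when $P$-agents hold a single block. Apart from one corner case, the two choices can be made together, and they produce the IPI structure. The $I$-agents' incentive constraint takes care of itself, since their own lottery improves and, in their eyes, the other one worsens.

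The proof uses one pointwise inequality and the intermediate and extreme value theorems on an interval. It involves no perturbations and no compactness in infinite dimensions, and it never asks which constraint binds at the optimum. It also reduces the designer's problem to one variable, where OSY have two. This yields a condition on primitives that is necessary and sufficient for disposal.

\paragraph{Related Literature.} The model and the characterization are due to OSY, and theirs is the only earlier proof I know of. I invoke none of their results, but I borrow three devices. They use the bathtub principle to derive the first-best allocation; here it is applied to the second-best. They index the $P$-agents' block by its left endpoint when asking whether the first-best is incentive compatible. Finally, the averaging step that delivers uniqueness is theirs.

Allocation by lotteries without transfers goes back to \citet{HZ1979}. Welfare-maximizing mechanisms are studied by \citet{Miralles2012}, \citet{HM2015} and, more recently, \citet{Tokarski2026}. \citet{HKT2026} consider ranked positions and private outside options. They also replace an arbitrary mechanism with a canonical one, in their case a common lottery, under a different objective.

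The tools are classical. The convex-transformation form of comparative risk aversion comes from \citet{Pratt1964}, and comparisons of risks at constant expected utility from \citet{DS1974}. The pointwise inequality is the one behind the lemma of \citet{NP1933}, the bathtub principle \citep[Theorem 1.14]{LL2001}, and the cut criterion of \citet{KN1963}. That a block is the least dispersed selection with a given mass and mean is known in martingale transport, where the block is the ``shadow'' of an atom \citep[Example 4.7]{BJ2016}. What is needed of these facts is proved below.

\section{The Allocation Problem}

The environment is that of OSY.

\paragraph{Goods.} A good is a point $x\in[0,X]$, with lower $x$ meaning higher quality. Supply has a continuous density $f>0$, and $F(x):=\int_0^x f$. The symbol $\diamond$ stands for receiving nothing.

\paragraph{Agents.} Type $k\in\{P,I\}$ has mass $\mu_k>0$, and $\mu:=\mu_P+\mu_I\le F(X)$. Write $\overline X:=F^{-1}(\mu)$ and $\overline X_I:=F^{-1}(\mu_I)$. Each utility $u_k$ is twice continuously differentiable and strictly decreasing on $\mathbb R_+$, with $\lim_{x\to\infty}u_k(x)=u_k(\diamond)=0$. In particular, $u_k>0$ on $\mathbb R_+$. The types are ordered by
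\begin{equation}\label{eq:rank}
\frac{u_P''(x)}{u_P'(x)}>\frac{u_I''(x)}{u_I'(x)}\qquad\text{for all }x\in\mathbb R_+,
\end{equation}
a condition that presupposes $u_k'<0$.

\paragraph{Allocations.} A \emph{lottery} is a nonnegative density on $[0,X]$ of total mass at most one, with the remaining probability placed on $\diamond$. Densities that agree almost everywhere are identified. The lottery $f\,|\,A$ is the supply on $A$ normalized to mass one, and $\delta_\diamond$ gives $\diamond$ for sure. An \emph{allocation} is a pair of lotteries $q=(q_P,q_I)$. It is \emph{feasible} if $\mu_Pq_P+\mu_Iq_I\le f$.

\paragraph{Expected Payoffs.} For any integrable $h$ on $[0,X]$, let $V_k(h):=\int_0^X u_kh$. When $h$ is a lottery, this is its expected utility for type $k$.

\section{Incentive-Compatible Mechanisms}

Given a weight $\alpha\in(0,1)$, the mechanism designer maximizes
\[
W(q):=\alpha\mu_PV_P(q_P)+(1-\alpha)\mu_IV_I(q_I)
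\]
over feasible allocations that are \emph{incentive compatible}, meaning that
\[
(IC_{PI})\quad V_P(q_P)\ge V_P(q_I)\qquad\text{and}\qquad (IC_{IP})\quad V_I(q_I)\ge V_I(q_P).
\]
The solution is found in three steps, whose proofs are in the Appendix.

\subsection{Reduction to One Parameter}

\paragraph{Blocks are extremal.} The first step compares the entire supply of an interval with other selections of goods.

\begin{lemma}\label{lem:block}
Let $0\le s<t\le X$ and $h^*:=f\ind_{[s,t]}$. Let $h\ge0$ be integrable on $[0,X]$, with $h\le f$ on $[s,t]$.
\begin{enumerate}
\item[(a)] If $s=0$ and $\int h\le\int h^*$, then $V_P(h)\le V_P(h^*)$.
\item[(b)] If $s=0$ and $V_P(h)\le V_P(h^*)$, then $V_I(h)\le V_I(h^*)$.
\item[(c)] If $\int h\le\int h^*$ and $V_P(h)=V_P(h^*)$, then $V_I(h)\ge V_I(h^*)$.
\end{enumerate}
Each conclusion is strict unless $h=h^*$.
\end{lemma}

Intuitively, the best goods deliver the most $I$-utility per unit of $P$-utility, which is part (b). A block is the safest way to deliver a given $P$-utility, and hence the least tempting to $I$-agents, which is part (c).

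\paragraph{Candidate allocations.} Give $P$-agents the block that starts at $y$. Then serve $I$-agents from the remaining goods, best first, until all are served or $IC_{PI}$ binds.

Formally, let $U(x):=\int_0^xu_Pf$, which is continuous and strictly increasing. For $y\in[0,\overline X_I]$, set
\[
x_2(y):=F^{-1}\big(F(y)+\mu_P\big),\qquad q_P^y:=f\,|\,[y,x_2(y)],\qquad p(y):=V_P(q_P^y).
\]
Since $\mu_Pp(y)=\int_0^{\mu_P}u_P\big(F^{-1}(F(y)+r)\big)\,dr$, the function $p$ is continuous and strictly decreasing. Thus $U(y)-\mu_Ip(y)$ is continuous and strictly increasing. It is negative at $0$. It is positive at $\overline X_I$, because $U(\overline X_I)>\mu_Iu_P(\overline X_I)>\mu_Ip(\overline X_I)$. Let $\overline y\in(0,\overline X_I)$ be its zero. For $y\in[0,\overline y]$, define $x_3(y)$ and $q_I^y$ by
\begin{equation}\label{eq:cand}
U\big(x_3(y)\big)=\min\big\{\mu p(y),\,U(\overline X)\big\},\qquad
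\mu_Iq_I^y:=f\ind_{[0,y]\cup[x_2(y),x_3(y)]}.
\end{equation}
Call $q^y:=(q_P^y,q_I^y)$, for $y\in[0,\overline y]$, a \emph{candidate}. The argument of $x_2$ and $x_3$ is omitted when it is clear.

\begin{lemma}\label{lem:cand}
Every candidate has $x_2\le x_3\le\overline X$, is a feasible allocation, and satisfies $IC_{PI}$. It also satisfies $IC_{IP}$ if $U(x_3)=\mu p(y)$. The candidate $q^{\overline y}$ is incentive compatible and has $x_3=x_2$, while $q^0$ is not incentive compatible.
\end{lemma}

\paragraph{Candidates dominate.} The last step shows that the designer can ignore all other allocations.

\begin{lemma}\label{lem:dom}
If $q$ is feasible and incentive compatible, then some incentive-compatible candidate either equals $q$ or Pareto dominates it.
\end{lemma}

To see why, choose the candidate that gives $P$-agents the same payoff as $q$. Under $IC_{PI}$, the goods that $q$ hands out are worth at most $\mu p(y)$ in $P$-utility. The candidate spends this budget on the best goods, and it reserves for $P$-agents the share that $I$-agents miss least. If $q$ gives $P$-agents less than every candidate does, then $q^{\overline y}$ dominates it.

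\subsection{The Optimal Mechanism}

Lemma \ref{lem:dom} leaves only the choice of $y$, and the characterization follows.

\begin{proposition}[OSY, Proposition 3]\label{prop:main}
The designer's problem has exactly one solution. It is
\[
q_P=f\,|\,[x_1,x_2],\qquad q_I=(1-\beta)\cdot f\,|\,\big([0,x_1]\cup[x_2,x_3]\big)+\beta\cdot\delta_\diamond
\]
for some $\beta\in[0,1)$ and $0<x_1<x_2\le x_3\le X$ that satisfy
\[
F(x_2)-F(x_1)=\mu_P\qquad\text{and}\qquad F(x_1)+F(x_3)-F(x_2)=(1-\beta)\mu_I .
\]
\end{proposition}

When is $\beta$ positive? Let $\hat y$ solve $\mu p(\hat y)=U(\overline X)$, so that $P$-agents are indifferent between the block at $\hat y$ and the pooling lottery $f\,|\,[0,\overline X]$. This point does not depend on $\alpha$.

\begin{corollary}\label{cor:disposal}
The solution has $\beta>0$ if and only if
\begin{equation}\label{eq:disposal}
\frac{u_I(\hat y)-u_I(x_2(\hat y))}{u_P(\hat y)-u_P(x_2(\hat y))}-\frac{\mu}{\mu_P}\cdot\frac{u_I(\overline X)}{u_P(\overline X)}>\frac{\alpha}{1-\alpha}.
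\end{equation}
\end{corollary}

The first term is what $I$-agents gain, per unit lost by $P$-agents, when the block slides toward worse goods. The second is what they give up through the disposal that is then needed to preserve $IC_{PI}$.

\section{Conclusions}

The IPI structure results from two choices that can be made separately: which goods to hand out, and which of them to reserve for the more risk-averse type. Lemma \ref{lem:dom} makes no reference to welfare weights, so every allocation that is Pareto undominated among feasible, incentive-compatible ones has this structure. The argument is specific to two types, and I make no claim about the many-type results of OSY.

\appendix
\section*{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem:block}.}
Define $\phi$ on $[0,u_P(0)]$ by $\phi(u_P(x))=u_I(x)$ and $\phi(0)=0$. It is continuous, since both utilities vanish at infinity. By \eqref{eq:rank}, $\phi'(u_P(x))=u_I'(x)/u_P'(x)$ has a negative logarithmic derivative in $x$. As $u_P$ is decreasing, $\phi'$ is strictly increasing, so $\phi$ is strictly convex. Together with $\phi(0)=0$, this implies that $u_I/u_P=\phi(u_P)/u_P$ is strictly decreasing in $x$.

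Let $d:=h^*-h$, so that $d\ge0$ on $[s,t]$ and $d\le0$ elsewhere. If a continuous function $\psi$ is positive on $(s,t)$ and negative outside $[s,t]$, then $\psi d\ge0$ pointwise. Hence
\begin{equation}\label{eq:bathtub}
\textstyle\int\psi d\ge0,\qquad\text{strictly unless }h=h^*.
\end{equation}

(a) With $\psi=u_P-u_P(t)$, inequality \eqref{eq:bathtub} gives $V_P(d)\ge u_P(t)\int d\ge0$.

(b) With $\psi=u_I-cu_P$, where $c=u_I(t)/u_P(t)$, it gives $V_I(d)\ge cV_P(d)\ge0$.

(c) Let $v\mapsto a+bv$ be the line that meets $\phi$ at $u_P(t)$ and $u_P(s)$. It lies strictly above $\phi$ between these points and strictly below $\phi$ outside them. In particular, $a<\phi(0)=0$. With $\psi=a+bu_P-u_I$, inequality \eqref{eq:bathtub} gives $V_I(d)\le a\int d+bV_P(d)=a\int d\le0$. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:cand}.}
For $y\le\overline y$, we have $U(x_2)=U(y)+\mu_Pp(y)\le\mu p(y)$, with equality at $\overline y$. Also $x_2\le\overline X$. By \eqref{eq:cand}, $x_2\le x_3\le\overline X$, and at $\overline y$ we have $U(x_2)=U(x_3)=\mu p(\overline y)$. Therefore
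\[
\mu_Pq_P^y+\mu_Iq_I^y=f\ind_{[0,x_3]}\qquad\text{and}\qquad \textstyle\mu_I\int q_I^y=F(x_3)-\mu_P\le\mu_I,
\]
so $q^y$ is a feasible allocation. Moreover, $\mu_IV_P(q_I^y)=U(x_3)-\mu_Pp(y)\le\mu_Ip(y)$, which is $IC_{PI}$.

If $U(x_3)=\mu p(y)$, as is the case at $\overline y$, then $V_P(q_I^y)=p(y)$. Lemma \ref{lem:block}(c), applied on $[y,x_2]$ to $h=\mu_Pq_I^y$, which vanishes there, gives $IC_{IP}$. Finally, at $y=0$ we have $V_I(q_I^0)\le u_I(x_2)<V_I(q_P^0)$, so $IC_{IP}$ fails. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:dom}.}
Suppose first that $V_P(q_P)<p(\overline y)$. By $IC_{PI}$, $V_P(\mu_Iq_I)<\mu_Ip(\overline y)=U(\overline y)$. Since $\mu_Iq_I^{\overline y}=f\ind_{[0,\overline y]}$, Lemma \ref{lem:block}(b) gives $V_I(q_I)\le V_I(q_I^{\overline y})$. Thus the incentive-compatible candidate $q^{\overline y}$ Pareto dominates $q$.

Otherwise, $p(\overline y)\le V_P(q_P)\le p(0)$, where the upper bound is Lemma \ref{lem:block}(a) for $h=\mu_Pq_P$. Choose $y\in[0,\overline y]$ with $p(y)=V_P(q_P)$. Lemma \ref{lem:block}(c), again for $h=\mu_Pq_P$, gives
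\begin{equation}\label{eq:share}
V_I(q_P^y)\le V_I(q_P).
\end{equation}
The total handed out, $m:=\mu_Pq_P+\mu_Iq_I\le f$, satisfies $V_P(m)\le\mu p(y)$ by $IC_{PI}$. It has mass at most $\mu$, so $V_P(m)\le U(\overline X)$ by Lemma \ref{lem:block}(a). Hence $V_P(m)\le U(x_3)$, and Lemma \ref{lem:block}(b) gives
\begin{equation}\label{eq:total}
V_I(m)\le V_I\big(f\ind_{[0,x_3]}\big)=V_I(\mu_Pq_P^y+\mu_Iq_I^y).
\end{equation}
Adding $\mu_P$ times \eqref{eq:share} to \eqref{eq:total} and cancelling yields $V_I(q_I)\le V_I(q_I^y)$. Equality requires $q_P=q_P^y$ and $m=f\ind_{[0,x_3]}$, that is, $q=q^y$. So $q^y$ equals $q$ or Pareto dominates it. It satisfies $IC_{PI}$ by Lemma \ref{lem:cand}, and it satisfies $IC_{IP}$ because
\[
V_I(q_I^y)\ge V_I(q_I)\ge V_I(q_P)\ge V_I(q_P^y).\tag*{$\blacksquare$}
\]

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:main}.}
The endpoints $x_2,x_3$, and hence all payoffs $V_k(q_j^y)$, are continuous in $y$. The set $Y$ of $y\in[0,\overline y]$ for which $q^y$ is incentive compatible is therefore compact. By Lemma \ref{lem:cand}, it contains $\overline y$ but not $0$. Let $x_1>0$ maximize $W(q^y)$ over $Y$. By Lemma \ref{lem:dom}, $q^{x_1}$ is a solution and every solution is a candidate.

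If two distinct candidates were solutions, their average would be a solution too, by linearity. Its $P$-density equals $f/(2\mu_P)$ on the symmetric difference of the two blocks, a set of positive measure. It is therefore not a candidate, a contradiction.

Finally, $q^{x_1}$ has the stated form with $(1-\beta)\mu_I=F(x_3)-\mu_P$. Here $\beta\ge0$ because $x_3\le\overline X$, and $\beta<1$ because $F(x_3)\ge F(x_1)+\mu_P>\mu_P$. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:disposal}.}
The best block has a higher average utility than $[0,\overline X]$, so $\mu p(0)>U(\overline X)$. Also $\mu p(\overline y)=U(x_2(\overline y))<U(\overline X)$. Hence $\hat y$ is well defined and lies in $(0,\overline y)$. By \eqref{eq:cand}, $q^y$ has $\beta>0$ exactly when $y>\hat y$. By Lemma \ref{lem:cand}, $[\hat y,\overline y]\subseteq Y$. Put
\[
D(y):=f(y)\big(u_P(y)-u_P(x_2)\big)>0,\qquad b(y):=\frac{u_I(y)-u_I(x_2)}{u_P(y)-u_P(x_2)},\qquad c(y):=\frac{u_I(x_3)}{u_P(x_3)}.
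\]
Since $f(x_2)x_2'=f(y)$, we have $\mu_Pp'=-D$. Differentiating $\mu_IV_I(q_I^y)=\int_0^{x_3}u_If-\int_y^{x_2}u_If$ and using \eqref{eq:cand}, we obtain, for $y\ne\hat y$,
\[
\frac{d}{dy}W(q^y)=(1-\alpha)D(y)\left[b(y)-\frac{\mu}{\mu_P}\,c(y)\,\ind_{\{y>\hat y\}}-\frac{\alpha}{1-\alpha}\right].
\]
The function $b$ is strictly decreasing, being the slope of a chord of $\phi$ whose endpoints both fall with $y$. The function $c$ is positive and nondecreasing, because $x_3$ is nonincreasing. So the bracket is strictly decreasing, and \eqref{eq:disposal} says that its right limit at $\hat y$ is positive. If \eqref{eq:disposal} holds, $W(q^y)$ increases strictly up to some point beyond $\hat y$, and $x_1>\hat y$. If it fails, $W(q^y)$ decreases strictly on $[\hat y,\overline y]$, and $x_1\le\hat y$. \hfill$\blacksquare$

\end{document}
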